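\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{assG}{Assumption (G)}
\newtheorem*{assM}{Assumption (M)}

\title{Random walks in Weyl chambers and cones:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a centred random walk with finite variance, killed on leaving a cone. For the Weyl chambers of types A, C and D we find the moment condition that is necessary and sufficient for the exit time to have the Brownian tail. In types C and D it involves only the right tail of the increments. The proof rests on a dichotomy that holds in every convex cone with no further moments. When the exponent of the cone is less than $2$, finite variance alone gives the exact tail asymptotics, with an explicit slowly varying factor.
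\end{abstract}

\section{Introduction, assumptions and main results}
\subsection{Introduction}

Brownian motion stays in a cone up to time $n$ with probability of order $n^{-p/2}$, where $p$ is the degree of the positive harmonic function of the cone \cite{BS}. A random walk may do better by making a large jump into the cone. We ask exactly which moments rule this out.

For $d$ ordered random walks (the chamber of type A) the problem goes back to \cite{EK}. It was shown in \cite{DW10} that $d-1$ moments suffice when $d\ge4$, and in \cite{DW12} that the exponent changes for regularly varying tails with index in $(d-2,d-1)$. Types C and D were treated in \cite{KS} under a symmetry assumption. Denisov, FitzGerald and Zhang \cite{DFZ} removed that assumption and covered all cones whose harmonic function is a product of linear forms. They require $2d-1$ absolute moments in type C and $2d-2$ in type D, with an extra logarithm when this number equals $2$.

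In general cones, \cite{DW15,DW19} assume $\E|X|^{p\vee(2+\eps)}<\infty$. In \cite{DW21,DZ} the moment of order $2+\eps$ is replaced by $\E|X|^2\log(1+|X|)$. This comes with a regularity condition on the boundary that most Weyl chambers fail and, for the tail asymptotics, with the restriction $p\ge1$. For one particular planar walk without the logarithmic moment, \cite[Section 1.3]{DW21} finds an additional slowly varying factor in the tail.

All these conditions are sufficient ones, and their sharpness has been supported by examples. Here we obtain an equivalence for all three families of Weyl chambers. In types C and D the correct condition is strictly weaker than that of \cite{DFZ}. For general cones we remove the boundary regularity and the restriction $p\ge1$. For $p<2$ we also remove every moment assumption beyond the variance.

\subsection{Background and notation}

Let $d\ge2$ and $S(n)=X(1)+\dots+X(n)$, where the $X(k)$ are independent copies of a vector $X=(X_1,\dots,X_d)$. For an open cone $K\ne\R^d$ and $x\in K$ put
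\[
\tau_x=\inf\{n\ge1: x+S(n)\notin K\},\qquad \delta(x)=\operatorname{dist}(x,\partial K),\qquad Pf(x)=\E[f(x+X);\tau_x>1].
\]
Functions on $K$ are Borel and are extended by zero to $\R^d$. A function $f\ge0$ is \emph{harmonic} for the walk if $Pf=f$ on $K$, and \emph{superharmonic} if $Pf\le f$.

Let $u$ be the positive solution of $\Delta u=0$ in $K$ that vanishes on $\partial K$. It is homogeneous of some degree $p>0$. Put
\[
\gamma(dz)=c_Ku(z)e^{-|z|^2/2}dz,\qquad c_K^{-1}=\int_Ku^2(z)e^{-|z|^2/2}dz,\qquad \varkappa=\gamma(K).
\]
In the Weyl chambers $u$ is a polynomial $h$, whose degree in each variable we denote by $r$:
\[
\begin{array}{c|c|c|c|c}
\text{type}&K&h(x)&p&r\\ \hline
\mathrm A&x_1<\dots<x_d&\prod_{i<j}(x_j-x_i)&d(d-1)/2&d-1\\
\mathrm C&0<x_1<\dots<x_d&\prod_ix_i\prod_{i<j}(x_j^2-x_i^2)&d^2&2d-1\\
\mathrm D&|x_1|<x_2<\dots<x_d&\prod_{i<j}(x_j^2-x_i^2)&d(d-1)&2d-2
\end{array}
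\]

\subsection{Assumptions and main results}

The following two assumptions are in force throughout.

\begin{assG}
There is a vector $x_0$ such that $K+B(x_0,2)\subset K$.
\end{assG}
\begin{assM}
$\E X=0$ and $\E[XX^T]=I$.
\end{assM}

Assumption (G) is the star-like condition of \cite{DW15}. It says that $K$ lies above a Lipschitz graph, and every convex cone satisfies it.

For a positive definite matrix $Q$ let $p(Q)$ be the exponent of the cone $Q^{-1/2}K$. Put $Q_t=\E[XX^T;|X|\le t]$, fix $t_0\ge1$ with $Q_{t_0}\ge I/2$, and define
\begin{equation}\label{Lambda}
\Lambda(R)=R^p\exp\Big\{\int_{t_0}^{R\vee t_0}\frac{p(Q_t)-p}{t}\,dt\Big\}.
\end{equation}
This function is increasing and regularly varying of index $p$. The integral converges as $R\to\infty$ under the condition
\begin{equation}\label{I}
X_1,\dots,X_d\text{ are i.i.d.,}\quad\text{or}\quad\E[|X|^2\log(1+|X|)]<\infty;\tag{I}
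\end{equation}
see Section~\ref{sec:bm}. In that case we multiply $\Lambda$ by a constant so that $\Lambda(R)\sim R^p$.

Let $K_0=R_0x_0+K$, where the constant $R_0$ is fixed in Section~\ref{sec:prelim}. We call the walk \emph{regular} in $K$ if there is a function $V:K\to[0,\infty)$, positive on $K_0$, with the following properties.
\begin{enumerate}[(i)]
\item $V$ is harmonic for the walk, and $V(Ry)\sim\Lambda(R)u(y)$ as $R\to\infty$ for each $y\in K$.
\item $\Lambda(\sqrt n)\,\pr(\tau_x>n)\to\varkappa V(x)$ for each $x\in K$.
\item If $V(x)>0$, the law of $(x+S(n))/\sqrt n$ given $\{\tau_x>n\}$ converges weakly to $\gamma/\varkappa$.
\end{enumerate}
Put $\Phi_r(t)=t^r$ for $r\ne2$ and $\Phi_2(t)=t^2\log(1+t)$.

\begin{theorem}\label{thm:weyl}
Let $K$ be a Weyl chamber, and let $X_1,\dots,X_d$ be independent copies of a random variable $\zeta$. The following are equivalent.
\begin{enumerate}[(a)]
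\item $\E\Phi_r(|\zeta|)<\infty$ in type A, and $\E\Phi_r(\zeta^+)<\infty$ in types C and D.
\item $\liminf_n n^{p/2}\pr(\tau_x>n)<\infty$ for some $x\in K$.
\item The walk is regular, and $V(x)=\lim_n\E[h(x+S(n));\tau_x>n]\in(0,\infty)$ for all $x\in K$.
\end{enumerate}
If (a) fails, then $n^{p/2}\pr(\tau_x>n)\to\infty$ for every $x\in K$.
\end{theorem}

The main step is a dichotomy in which the coordinates may be dependent.

\begin{theorem}\label{thm:convex}
Let $K$ be convex. Either the walk is regular, or $\Lambda(\sqrt n)\pr(\tau_x>n)\to\infty$ for all $x\in K_0$. It is regular if and only if there is a finite superharmonic function $W$ with $W(y)\ge\Lambda(\delta(y))$ whenever $\delta(y)$ is large. In that case
\begin{equation}\label{upper}
\pr(\tau_x>n)\le C\,\frac{1+V(x)}{\Lambda(\sqrt n)},\qquad x\in K,\ n\ge1,
\end{equation}
and
\begin{equation}\label{nec}
\int_1^\infty\frac t{\Lambda(t)}\E[\Lambda(\delta(X));X\in K,\ \delta(X)>t]\,dt<\infty.
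\end{equation}
\end{theorem}

\begin{theorem}\label{thm:star}
In any cone satisfying (G), the walk is regular provided that
\begin{equation}\label{J}
\int_1^\infty\frac t{\Lambda(t)}\E[\Lambda(|X|);|X|>t,\ tx_0+X\in K]\,dt<\infty.
\end{equation}
This condition always holds if $p<2$. For $p\ge2$ it holds if $\E\Phi_p(|X|)<\infty$.
\end{theorem}

\begin{theorem}\label{thm:poly}
Let $K=\{\ell_1>0,\dots,\ell_p>0\}$, where the $\ell_i$ are linear forms and $h=\ell_1\cdots\ell_p$ satisfies $\Delta h=0$. Assume that $\E\Phi_2(|X|)<\infty$ and $\E\prod_i(1+\ell_i(X)^+)<\infty$. Then the walk is regular, $V(x)=\lim_n\E[h(x+S(n));\tau_x>n]$, and there are constants $C,R$ such that $\pr(\tau_x>n)\le Ch(x+Rx_0)n^{-p/2}$ for all $x\in K$, $n\ge1$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item In type C, \cite{DFZ} assumes $\E|\zeta|^{2d-1}<\infty$. By Theorem~\ref{thm:weyl}, the left tail needs only two moments in every dimension, and nothing less than $\E(\zeta^+)^{2d-1}<\infty$ will do on the right. The same happens in type D. In type A the sufficiency is known \cite{DW10,DFZ}, and the new part is the necessity for arbitrary laws, including the logarithm for $d=3$.
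\item The hypotheses of \cite{DFZ} imply those of Theorem~\ref{thm:poly}. Indeed, $\prod_i(1+|\ell_i(X)|)\le C\prod_k(1+|X_k|)^r$ if $h$ has degree at most $r$ in each variable.
\item For $p<2$ the tail is asymptotic to a positive multiple of $n^{-p/2}$ if and only if the integral in \eqref{Lambda} converges, and it need not. Take $K=\{|y_2|<y_1\tan\alpha\}$ with $\pi/4<\alpha<\pi/2$. Let $X$ take values on the axes, with $X_2$ bounded and $\eps_t=\E[X_1^2;|X_1|>t]\sim1/\log t$. For large $t$ we have $p(Q_t)=\pi/(2\arctan(\sqrt{1-\eps_t}\tan\alpha))$. Hence $\pr(\tau_x>n)=n^{-p/2}(\log n)^{-b+o(1)}$ on $K_0$, with $b=\pi\sin(2\alpha)/(8\alpha^2)$.
\item Our limit theorems are for fixed $x$. We do not claim the uniformity in $|x|=o(\sqrt n)$ stated in \cite{DFZ} under its stronger assumptions. We also do not find the rate of decay for walks that are not regular. In a general convex cone with $p\ge2$, the explicit conditions \eqref{nec} and \eqref{J} can differ when large jumps land near the boundary.
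\end{enumerate}
\end{remark}

Our method is to average an almost harmonic function against the Brownian harmonic function for the covariance $Q_R$, and to compare the averages at scales $R$ and $2R$. Large jumps enter this comparison with a definite sign, and all other errors are summable under (M). Averaging against a principal eigenfunction is Carleman's classical device, and \eqref{Lambda} has the form familiar from Levinson's theorem on differential equations. Barriers for walks in cones appear in \cite{Var,DW21,DFZ}. The time-halving argument of Section~\ref{sec:tail} is close to that of \cite{DZ,DFZ}. The use of the harmonic function of $d-1$ particles in Section~\ref{sec:weyl} comes from \cite{DW12}, where it is also observed that large negative jumps cause exit in types C and D.

Section~\ref{sec:prelim} contains the comparison of scales. In Section~\ref{sec:super} we construct a superharmonic function $V$, possibly infinite, and in Section~\ref{sec:harm} we show that it is harmonic when finite. Theorems~\ref{thm:convex} and~\ref{thm:star} are proved in Section~\ref{sec:tail}, and Theorems~\ref{thm:poly} and~\ref{thm:weyl} in Section~\ref{sec:weyl}.

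\section{Preliminary estimates}\label{sec:prelim}

Constants $c,C$ may depend on $K$, on the law of $X$ and on parameters that have been fixed. Let $\Gamma=\bigcup_{s>0}B(sx_0,s)$, an open convex cone. Write $y\preceq z$ if $z-y\in\overline\Gamma$, and call a function \emph{monotone} if it is non-decreasing for this order. We have $y+w\preceq y+|w|x_0$ for all $y,w$. By (G), $K+\overline\Gamma\subset K$, $\delta(v)\ge c|v|$ on $\Gamma$, and
\begin{equation}\label{ext}
B(y-3sx_0,2s)\cap K=\emptyset\quad\text{if }\operatorname{dist}(y,\partial K)\le s.
\end{equation}
By Donsker's theorem, for $\theta,L>0$ there is $c>0$ such that for all large $R$ and $R^2/2\le m\le2R^2$,
\begin{equation}\label{push}
\pr\big(S(k)\in\Gamma-\theta Rx_0\text{ for }k\le m,\ S(m)\in LRx_0+\Gamma\big)\ge c.
\end{equation}
Fix $R_0\ge1$ for which this holds with $\theta=L=1$ and $R=R_0$. A monotone superharmonic function $W:K\to[0,\infty]$ then satisfies $W(x)\ge c^kW(x+kR_0x_0)$ for $x\in K_0$ and all $k$. So $W$ is finite everywhere if it is finite at one point of $K_0$, and it is positive on $K_0$ unless it vanishes identically.

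\subsection{Estimates for Brownian motion}\label{sec:bm}

Let $k_t(y,z)$ be the heat kernel of Brownian motion killed on leaving $K$. The leading term of its eigenfunction expansion \cite[Lemma 1]{BS} gives
\begin{equation}\label{heat}
\lim_{s\to0}s^{-p}k_t(sy,z)=c_Kt^{-p-d/2}u(y)u(z)e^{-|z|^2/2t},
\end{equation}
locally uniformly in $(t,y,z)\in(0,\infty)\times K\times K$. If $K+v\subset K$ then $k_t(y+v,z+v)\ge k_t(y,z)$, and so $u(y+v)\ge u(y)$. In particular $u$ is monotone.

Let $F\ge0$ be bounded and lower semicontinuous, $y_N\to y\in K$ and $m_N/N^2\to t>0$. Since $K$ is open, Donsker's theorem gives
\begin{equation}\label{donsker}
\liminf_N\E\big[F(y_N+S(m_N)/N);\tau_{Ny_N}>m_N\big]\ge\int_Kk_t(y,z)F(z)\,dz.
\end{equation}

Put $|y|_Q=|Q^{-1/2}y|$ and $L_Q=\sum Q_{ij}\partial_i\partial_j$. Let $u_Q$ be the positive solution of $L_Qu_Q=0$ in $K$ vanishing on $\partial K$. It is homogeneous of degree $p(Q)$.

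\begin{lemma}\label{lem:bm}
For $Q$ near $I$ one can normalise $u_Q$ so that $u_I=u$ and the maps $Q\mapsto p(Q)$ and $Q\mapsto u_Q\in L^2(B(0,8))$ are Lipschitz. Moreover, uniformly in such $Q$,
\begin{equation}\label{layer}
\int_{\{|y|\le8,\ \delta(y)\le s\}}u_Q(y)\,dy\le Cs^2,\qquad s>0.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Sigma=K\cap\mathbb S^{d-1}$. Then $u_Q(y)=|y|_Q^{p(Q)}m_Q(y/|y|)$, where $m_Q$ is the principal Dirichlet eigenfunction of $\Sigma$ for the pull-back of the round metric under $\sigma\mapsto Q^{-1/2}\sigma/|\sigma|_Q$. The eigenvalue is $p(Q)(p(Q)+d-2)$, and it is simple and isolated. The quadratic forms involved live on the fixed space $H^1_0(\Sigma)$ and are analytic in $Q$. Hence the eigenvalue and the normalised eigenfunction depend smoothly on $Q$ \cite[Chapter VII]{Kato}.

For \eqref{layer} we may assume $s\le1$. Let $\mathcal B$ be Brownian motion with covariance $Q$ and exit time $\tau$. Put $t=s^2$ and $f(y)=e^{-|y|^2}$. The killed semigroup is symmetric and preserves $u_Q$, so $\int_K u_Q(y)\E_y[f(\mathcal B_t);\tau>t]dy=\int_K u_Qf$. Therefore
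\[
\int_Ku_Q(y)\E_y[f(\mathcal B_t);\tau\le t]\,dy=\int_Ku_Q(y)\big(\E_yf(\mathcal B_t)-f(y)\big)dy\le Ct.
\]
By \eqref{ext}, $\E_y[f(\mathcal B_t);\tau\le t]\ge c$ when $|y|\le8$ and $\delta(y)\le s$.
\end{proof}

Under \eqref{I} there are scalars $b_t\to1$ and a non-increasing function $e$ such that
\begin{equation}\label{iso}
|Q_t-b_tI|\le e(t),\qquad\int_1^\infty e(t)\frac{dt}t<\infty.
\end{equation}
With the logarithmic moment take $e(t)=\E[|X|^2;|X|>t]$. For i.i.d.\ coordinates the diagonal entries of $Q_t$ coincide, and the others equal $-\E[X_1X_2;|X|>t]$. So we can take $e(t)=d\,\E[|X_1X_2|;|X|>t]$, because $\E[|X_1X_2|\log(1+|X|)]<\infty$ by independence. Since $p(bQ)=p(Q)$, we get $|p(Q_t)-p|\le Ce(t)$ for large $t$, and the integral in \eqref{Lambda} converges.

\subsection{Estimates for almost harmonic functions}

\begin{lemma}\label{lem:exit}
There is $\eta\in(0,1)$ such that $\E\tau_y^{\eta/2}\le C(1+\delta(y))^\eta$ for all $y\in K$.
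\end{lemma}
\begin{proof}
By \eqref{ext} and the central limit theorem, $\pr(\tau_y>s^2)\le1-c$ for all integers $s\ge\max(s_*,\delta(y))$, where $s_*$ is a constant. Let $s_0$ be the least such integer, and define
\[
n_0=0,\qquad n_{i+1}=n_i+s_i^2,\qquad s_{i+1}=s_i+\lceil|S(n_{i+1})-S(n_i)|\rceil .
\]
On $\{\tau_y>n_i\}$ we have $\delta(y+S(n_i))\le s_i$. On this event H\"older's inequality gives
\[
\E\big[(s_{i+1}/s_i)^\eta;\tau_y>n_{i+1}\mid\mathcal F_{n_i}\big]\le(2+\sqrt d)^\eta(1-c)^{1-\eta}=:q,
\]
and $q<1$ for small $\eta$. Thus $\E[s_i^\eta;\tau_y>n_i]\le q^is_0^\eta$. It remains to note that $\tau_y^{\eta/2}\le\sum_is_i^\eta\mathbf 1\{\tau_y>n_i\}$.
\end{proof}

For $2\le N\le\infty$ let $\HH(N)$ be the class of monotone functions $g:K\to[0,\infty)$ with $|Pg-g|\le N^{-2}g$ on $K$. By optional stopping, for such $g$ and any bounded stopping time $\sigma\le N^2$,
\begin{equation}\label{stop}
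cg(y)\le\E[g(y+S(\sigma));\tau_y>\sigma]\le Cg(y).
\end{equation}

\begin{lemma}\label{lem:harnack}
Fix $L\ge1$ and a compact set $D\subset K$. For all large $R$, all $N\ge R$ and all $g\in\HH(N)$,
\begin{gather}
\sup_{|y|\le L}g(Ry)\le C\inf_{y\in D}g(Ry),\label{H1}\\
R^2\,\E[g(LRx_0+X);|X|>R]\le Cg(Rx_0),\label{H2}\\
g(y)\le C\Big(\frac{1+\delta(y)}R\Big)^\eta g(Rx_0),\qquad y\in K,\ |y|\le LR.\label{H3}
\end{gather}
\end{lemma}
\begin{proof}
Put $m=\lfloor R^2\rfloor$ and choose $\theta$ with $D\subset\theta x_0+K$. By \eqref{push}, with probability at least $c$ the walk started in $RD$ survives $m$ steps and ends at a point $\succeq LRx_0$. Now \eqref{H1} follows from \eqref{stop}.

For \eqref{H2}, start the walk at $(L+1)Rx_0$ and stop it at $\sigma=m\wedge\min\{k:|S(k)|\ge R/2\}$. If $\sigma>k$ and $|X(k+1)|>R$, then $\sigma=k+1$ and the stopped position is $\succeq LRx_0+X(k+1)$. Hence
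\[
g((L+1)Rx_0)\ge c\,\E\sigma\cdot\E[g(LRx_0+X);|X|>R].
\]
Since $\E\sigma\ge cR^2$, we obtain \eqref{H2} from \eqref{H1}.

For \eqref{H3} use $\sigma=m\wedge\min\{k:|S(k)|>R\}$, and distinguish whether $|X(\sigma)|\le R$ or not. By \eqref{stop} and monotonicity,
\[
g(y)\le Cg((L+2)Rx_0)\pr(\tau_y>\sigma)+C\,\E[\tau_y\wedge m]\,\E[g((L+1)Rx_0+X);|X|>R].
\]
The Markov and Doob inequalities give $\pr(\tau_y>\sigma)\le CR^{-2}\E[\tau_y\wedge m]$. By Lemma~\ref{lem:exit}, $\E[\tau_y\wedge m]\le CR^{2-\eta}(1+\delta(y))^\eta$. Now apply \eqref{H1} and \eqref{H2}.
\end{proof}

\subsection{Estimate for the error term}

Put
\[
\rho(R)=R^{-\eta}+\E\big[|X|^2\min\{(|X|/R)^\eta,R/|X|\}\big].
\]
By (M) and dominated convergence,
\begin{equation}\label{dini}
\sum_{k\ge0}\rho(2^kR)\le CR^{-\eta}+C\,\E[|X|^2\min\{1,(|X|/R)^\eta\}]\to0,\qquad R\to\infty.
\end{equation}
Fix a smooth function $\psi\ge0$ supported in $(1,2)$ with $\int_Ku^2(y)\psi(|y|)dy=1$. For $g\in\HH(N)$ define
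\[
M(Q,R)=\int_Kg(Ry)u_Q(y)\psi(|y|_Q)\,dy,\qquad a(R)=\frac{M(Q_R,R)}{\Lambda(R)}.
\]

\begin{proposition}\label{prop:scale}
There are constants $R_1$ and $\theta_0>0$ such that for $R_1\le R\le N$ and $g\in\HH(N)$ we have $a(R)\asymp g(Rx_0)/\Lambda(R)$ and
\begin{equation}\label{rec}
|a(R)-a(2R)-J(R)|\le C\big(\rho(R)+R^2/N^2\big)a(R),
\end{equation}
where $J(R)$ satisfies
\begin{equation}\label{Jb}
c\,\E[g(\theta_0Rx_0+X);|X|>R]\le\frac{\Lambda(R)}{R^2}J(R)\le C\,\E[g(5Rx_0+X);|X|>R].
\end{equation}
All constants are independent of $g$, $R$ and $N$.
\end{proposition}
\begin{proof}
Write $\bar g=g(Rx_0)$, $Q=Q_R$ and $d'=2p(Q)+d$. By \eqref{H1} and Lemma~\ref{lem:bm}, $M(Q,R)\asymp\bar g$.

\emph{The test function.} Put
\[
\chi(s)=2\int_s^\infty t^{1-d'}\int_{t/2}^t\psi(v)v^{d'-1}dv\,dt,\qquad w(y)=u_Q(y)\chi(|y|_Q).
\]
The function $\chi$ is smooth and non-negative. It is a positive constant on $[0,1]$ and vanishes on $[4,\infty)$. So, for large $R$, $w$ is supported in $B(0,5)$. Also
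\[
\tfrac12\Big(\chi''(s)+\frac{d'-1}s\chi'(s)\Big)=2^{-d'}\psi(s/2)-\psi(s).
\]
By the homogeneity of $u_Q$, in $K$ the function $\frac12L_Qw$ equals $u_Q$ times this expression at $s=|y|_Q$. A change of variables gives
\begin{equation}\label{green}
M(Q,R)-2^{-p(Q)}M(Q,2R)=-\frac12\int_Kg(Ry)L_Qw(y)\,dy.
\end{equation}

Define
\[
J(R)=\frac{R^2}{\Lambda(R)}\int_Kw(y)\E[g(Ry+X);|X|>R]\,dy.
\]
Monotonicity gives the upper bound in \eqref{Jb}. For the lower bound, restrict the integral to $B(2\theta_0x_0,\theta_0)$ with $\theta_0$ small.

Since $g\in\HH(N)$, we have $R^2\int w(y)(Pg-g)(Ry)dy=O(\bar gR^2/N^2)$. Split this integral according to whether $|X|>R$, and change variables in the part with $|X|\le R$. With $Y=X/R$, and using $R^2\pr(|X|>R)\le\rho(R)$, we get
\begin{equation}\label{dual}
\Lambda(R)J(R)+R^2\int_Kg(Ry)\E[w(y-Y)-w(y);|Y|\le1]\,dy=O\big((\rho(R)+R^2/N^2)\bar g\big).
\end{equation}
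We claim that the second term on the left equals $\frac12\int_Kg(Ry)L_Qw(y)dy+O(\rho(R)\bar g)$. Only points with $|y|\le6$ contribute, and all integrals below are restricted to them.

\emph{The layer $\delta(y)\le1/R$.} Here $g(Ry)\le CR^{-\eta}\bar g$ by \eqref{H3}, and $|L_Qw|\le Cu_Q$. By \eqref{layer}, the integral of $w(\cdot-z)$ over the layer is at most $C(R^{-1}+|z|)^2$. So the layer contributes at most $CR^{-\eta}\bar g\,\E(1+|X|)^2$ to each of the two expressions.

\emph{The region $\delta(y)>1/R$.} Here $g(Ry)\le C\delta(y)^\eta\bar g$ by \eqref{H3}. Let $\mathcal R(y,z)$ be the remainder in the second order Taylor expansion of $w(y-z)$ about $y$. Then
\[
R^2\E[w(y-Y)-w(y);|Y|\le1]=\tfrac12L_Qw(y)+R\,\E[X;|X|>R]\cdot\nabla w(y)+R^2\E[\mathcal R(y,Y);|Y|\le1].
\]
Interior estimates and Harnack's inequality give $|\nabla^kw|\le Cu_Q(y)\delta(y)^{-k}$ on $B(y,\delta(y)/2)$ for $k\le3$. By \eqref{layer}, $\int|\nabla w|\le C$, so the gradient term contributes $O(\rho(R)\bar g)$. Next,
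\[
|\mathcal R(y,z)|\le\begin{cases}C|z|^3\delta(y)^{-3}u_Q(y),&\delta(y)\ge2|z|,\\ w(y-z)+C|z|^2\delta(y)^{-2}u_Q(y),&\delta(y)<2|z|.\end{cases}
\]
We sum \eqref{layer} over dyadic values of $\delta(y)$ and use $0<\eta<1$. This gives
\[
\int_K\delta(y)^\eta|\mathcal R(y,z)|\,dy\le C|z|^{2+\eta},\qquad|z|\le1.
\]
Since $R^2\E[|Y|^{2+\eta};|Y|\le1]\le\rho(R)$, the claim follows.

Combining the claim with \eqref{green} and \eqref{dual}, we obtain
\[
M(Q,R)-2^{-p(Q)}M(Q,2R)=\Lambda(R)J(R)+O\big((\rho(R)+R^2/N^2)\bar g\big).
\]
Finally, $|Q_t-Q|\le2\rho(R)$ for $R\le t\le2R$. By Lemma~\ref{lem:bm} and \eqref{H1},
\[
M(Q,2R)=M(Q_{2R},2R)+O(\rho(R)\bar g),\qquad\Lambda(2R)=2^{p(Q)}\Lambda(R)(1+O(\rho(R))).
\]
Dividing by $\Lambda(R)$ gives \eqref{rec}.
\end{proof}

\section{Construction of a superharmonic function}\label{sec:super}

For $N\ge2$ let $T=T_N$ be independent of the walk, with $\pr(T=k)=N^{-2}(1-N^{-2})^k$ for $k\ge0$. Let $\phi\ge0$ be a bounded monotone function that vanishes outside $\kappa x_0+K$, where $\kappa>0$. Put
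\[
G_N\phi(x)=\Lambda(N)\,\E\Big[\phi\Big(\frac{x+S(T)}N\Big);\tau_x>T\Big].
\]
This function is monotone, and
\begin{equation}\label{resolvent}
G_N\phi=N^{-2}\Lambda(N)\phi(\cdot/N)+(1-N^{-2})PG_N\phi .
\end{equation}
By \eqref{push} and then \eqref{resolvent}, for all large $N$,
\begin{equation}\label{class}
G_N\phi\ge c_\kappa\Lambda(N)\phi(\cdot/N)\qquad\text{and}\qquad G_N\phi\in\HH(c_\kappa N),
\end{equation}
with constants that depend on $\phi$ only through $\kappa$.

For integers $j\ge1$ define
\[
E_j=(j^{-1}x_0+K)\cap(\Gamma-jx_0),\qquad\phi_j=\min(u,j)\mathbf 1_{E_j}.
\]
The functions $\phi_j$ are monotone and lower semicontinuous, and they increase to $u$. By monotone convergence and the choice of $c_K$,
\[
\beta_j:=\int_0^\infty e^{-t}\int_Kc_Kt^{-p-d/2}u(z)e^{-|z|^2/2t}\phi_j(z)\,dz\,dt\ \uparrow\ 1,
\]
and $\beta_1>0$.

\begin{proposition}\label{prop:lower}
Fix $j$ and $y\in K$. If $R\to\infty$ and $N/R\to\infty$, then
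\[
\liminf\frac{G_N\phi_j(Ry)}{\Lambda(R)}\ge\beta_ju(y).
\]
\end{proposition}
\begin{proof}
Let $a(\cdot)$ be the averages of $g=G_N\phi_j$. We first show that
\begin{equation}\label{alow}
\liminf a(R)\ge\beta_j\qquad\text{as }R\to\infty,\ N/R\to\infty.
\end{equation}
Take a small $\eps>0$ and let $R'=2^kR\in[\eps N,2\eps N)$. Since $J\ge0$, \eqref{rec} and \eqref{dini} give $a(R)\ge a(R')\exp\{-C\eps^2-o(1)\}$. Along a subsequence $R'/N\to s\in[\eps,2\eps]$. Then \eqref{donsker} and Fatou's lemma give
\[
\liminf a(R')\ge s^{-p}\int_Ku(y')\psi(|y'|)\int_0^\infty e^{-t}\int_Kk_t(sy',z)\phi_j(z)\,dz\,dt\,dy'.
\]
By \eqref{heat} and Fatou's lemma, the lower limit of the right-hand side as $s\to0$ is at least $\beta_j$. This proves \eqref{alow}.

Now take any admissible sequence $(R_i,N_i)$ and put $v_i=G_{N_i}\phi_j(R_i\,\cdot)/\Lambda(R_i)$. We may assume that $v_i(y)$ has a finite limit. By \eqref{H1}, the $v_i$ are bounded on each ball. They are monotone, so by Helly's theorem a subsequence converges almost everywhere to a function $v$.

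Let $0\le f\in C_c^\infty(K)$. We use $Pg\le(1+CN_i^{-2})g$ and discard the jumps larger than $R_i$, to get
\[
\int v_i(z)R_i^2\big(\E[f(z-X/R_i);|X|\le R_i]-f(z)\big)dz\le C\frac{R_i^2}{N_i^2}\int v_if\to0.
\]
By (M), the factor multiplying $v_i$ on the left converges uniformly to $\frac12\Delta f$. So $\Delta v\le0$ in $K$, and we replace $v$ by its lower semicontinuous version. Put
\[
b(t)=t^{-p}\,\frac{\int_\Sigma v(t\sigma)u(\sigma)d\sigma}{\int_\Sigma u^2(\sigma)d\sigma}.
\]
Apply \eqref{alow} at the scales $LR_i$, for any fixed $L>0$. It shows that a weighted mean of $b$ over $[L,2L]$ is at least $\beta_j$. By \eqref{H1}, $\|v(t\,\cdot)\|_{L^\infty(\Sigma)}\le Ct^pb(t)$ for almost all $t$. Hence there are arbitrarily large $t$ for which this bound holds and $b(t)\ge\beta_j$.

In $K\cap B(0,t)$ the function $v$ dominates the harmonic function with boundary values $v$ on $t\Sigma$ and $0$ on $\partial K$. Expand the latter in the Dirichlet eigenfunctions of $\Sigma$. The first term is $b(t)u$. On $s\Sigma$ the remaining terms have $L^2(\Sigma)$-norm at most $Cb(t)t^p(s/t)^{p_2}$, where $p_2>p$ corresponds to the second eigenvalue. Dividing by $b(t)$ and letting $t\to\infty$, we get $v\ge\beta_ju$ almost everywhere.

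Finally, $v_i(y)\ge v_i(y')$ for $y'\in y-\Gamma$. Letting $y'\to y$ through points where $\lim v_i(y')\ge\beta_ju(y')$ completes the proof.
\end{proof}

With $N$ running over the integers, define
\begin{equation}\label{V}
V_j=\liminf_{N\to\infty}G_N\phi_j,\qquad V=\lim_{j\to\infty}\uparrow V_j .
\end{equation}
These functions take values in $[0,\infty]$ and are monotone. They are superharmonic by \eqref{resolvent} and Fatou's lemma.

\begin{lemma}\label{lem:V}
\begin{enumerate}[(a)]
\item $\liminf_RV(Ry)/(\Lambda(R)u(y))\ge1$, uniformly on compact subsets of $K$. In particular, $V>0$ on $K_0$.
\item Fix $j$ and a large $L$. For all large $N$ we have $2V(Ny)\ge\Lambda(N)\phi_j(y)$ on $K$, and $V(Ny)\ge cL^p\Lambda(N)$ on $E_j\setminus B(0,L)$, with $c$ independent of $L$.
\item $V\le CV_1$.
\item If $K$ is convex, then $V(y)\ge c\Lambda(\delta(y))$ whenever $\delta(y)$ is large.
\end{enumerate}
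\end{lemma}
\begin{proof}
The pointwise form of (a) follows from Proposition~\ref{prop:lower}. It is locally uniform because $V$ is monotone, $u$ is continuous, and $y-\eps x_0+\Gamma$ is a neighbourhood of $y$.

For (b), note that the closure $D_{j,L}$ of $E_j\cap B(0,L)$ is a compact subset of $K$. A point $y=v-jx_0\in E_j$ with $|y|\ge L$ dominates the point $y'=sv-jx_0$, where $s\le1$ is chosen so that $|y'|=L$. For large $L$ we have $\delta(y')\ge cL$. Hence $y'\in D_{j,L}$ and $u(y')\ge cL^p\ge j$. Now apply (a) on $D_{j,L}$.

The same argument applies to $V_1/\beta_1$ in place of $V$. Since $V_1$ is superharmonic, this gives $G_N\phi_j\le2V_1/\beta_1$ for large $N$, which proves (c).

If $K$ is convex and $v\in K$, then $K+v\subset K$, and $\phi_{j+1}(z+v/N)\ge\phi_j(z)$ for $N\ge|v|$. Hence $V(x+v)\ge V(x)$ for all $x\in K$. Since $y-sx_0\in K$ for $s=\delta(y)/(2|x_0|)$, we get $V(y)\ge V(sx_0)$, and (d) follows from (a).
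\end{proof}

\section{Construction of the harmonic function}\label{sec:harm}

Define finite measures on $K$ by
\[
\nu_n^x(dy)=\Lambda(\sqrt n)\,\pr\Big(\frac{x+S(n)}{\sqrt n}\in dy,\ \tau_x>n\Big).
\]

\begin{proposition}\label{prop:harm}
If $V$ is not finite everywhere, then $\nu_n^x(K)\to\infty$ for all $x\in K_0$. If $V$ is finite, then it is harmonic and $V(Ry)\sim\Lambda(R)u(y)$ for $y\in K$. In that case, for each $x\in K$, $\nu_n^x\to V(x)\gamma$ vaguely on $K$, and
\begin{equation}\label{UI}
\inf_{D\subset K\text{ compact}}\ \limsup_n\E\big[V(x+S(n));\tau_x>n,\ x+S(n)\notin\sqrt nD\big]=0.
\end{equation}
\end{proposition}
\begin{proof}
In the first case $V=\infty$ on $K_0$, and so $V_1=\infty$ on $K_0$ by Lemma~\ref{lem:V}(c). Let $N=\lceil\sqrt n\rceil$. The function $x\mapsto\pr(\tau_x>n)$ is superharmonic, and it dominates $c\phi_1(\cdot/N)$ by \eqref{push}. Hence $\nu_n^x(K)\ge cG_N\phi_1(x)\to\infty$.

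Now let $V$ be finite. We first prove that
\begin{equation}\label{L}
\liminf_n\nu_n^x(F)\ge V(x)\gamma(F),\qquad0\le F\in C_c(K).
\end{equation}
Fix $j$, a large $L$ and $\eps>0$, and put $F_n=F(\cdot/\sqrt n)$. Choose $\theta$ small and let $N=\lfloor\theta\sqrt n\rfloor$. By \eqref{donsker} and \eqref{heat}, for all large $n$,
\[
P^{n-k}F_n(Ny)\ge(1-\eps)\gamma(F)\theta^pu(y),\qquad y\in D_{j,L},\ k\le LN^2.
\]
Apply the Markov property at the time $T=T_N$, and use $\theta^p\Lambda(\sqrt n)\sim\Lambda(N)$. With $Y=(x+S(T))/N$ we obtain
\[
\liminf_n\nu_n^x(F)\ge(1-\eps)\gamma(F)\liminf_N\Lambda(N)\E[\phi_j(Y);\tau_x>T,\ T\le LN^2,\ |Y|<L].
\]
Without the last two restrictions, the lower limit on the right would be $V_j(x)$. Since $P^kV\le V$, Lemma~\ref{lem:V}(b) shows that they cost at most $2V(x)\pr(T>LN^2)$ and $CjL^{-p}V(x)$ respectively. Letting $L\to\infty$, $j\to\infty$ and $\eps\to0$ gives \eqref{L}.

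On the other hand,
\begin{equation}\label{U}
V(x)\ge P^nV(x)=\int_K\frac{V(\sqrt ny)}{\Lambda(\sqrt n)}\,\nu_n^x(dy).
\end{equation}
By Lemma~\ref{lem:V}(a), it follows that $\limsup_n\nu_n^x(F)\le V(x)$ whenever $F\in C_c(K)$ and $0\le F\le u$. Since $\gamma(u)=1$, such an $F$ can be complemented by $0\le F'\in C_c(K)$ with $F+F'\le u$ and $\gamma(F+F')\ge1-\eps$. Applying \eqref{L} to $F'$ gives $\limsup_n\nu_n^x(F)\le V(x)(\gamma(F)+\eps)$. This proves vague convergence.

By \eqref{L} and Lemma~\ref{lem:V}(a), a large compact set contributes at least $(1-\eps)V(x)$ to the integral in \eqref{U} when $n$ is large. This proves \eqref{UI}. It also shows that $P^nV(x)\to V(x)$. As $V\ge PV\ge P^nV$, the function $V$ is harmonic.

Finally, suppose that $V(R_iy)\ge(u(y)+\eps)\Lambda(R_i)$ for some $R_i\to\infty$. By monotonicity, for $n=\lceil R_i^2\rceil$ and large $i$ the integrand in \eqref{U} exceeds $u+\eps/2$ on a fixed small ball in $y+\Gamma$. Then \eqref{L} and \eqref{U} give $V(x)\ge(1+c)V(x)$, which is impossible for $x\in K_0$.
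\end{proof}

\section{Upper bounds for $\pr(\tau_x>n)$ and proofs of Theorems \ref{thm:convex} and \ref{thm:star}}\label{sec:tail}

It remains to exclude loss of mass near the boundary and at infinity. By (G), the $\kappa$-neighbourhood of $\partial K$ meets each line parallel to $x_0$ in a set of length at most $C\kappa$. So all its translates have Gaussian measure at most $C\kappa$. The Markov property at time $\lfloor n/2\rfloor$ and the central limit theorem, in the Prokhorov metric, then give
\begin{equation}\label{half}
\nu_n^x(\delta<\kappa)\le(C\kappa+\eps_n)\,\nu^x_{\lfloor n/2\rfloor}(K),
\end{equation}
where $\eps_n\to0$ does not depend on $x$.

\begin{lemma}\label{lem:tight}
The walk is regular if $V$ is finite and, for all $x\in K$ and $\kappa>0$,
\begin{equation}\label{T}
\sup_n\nu_n^x(\delta\ge\kappa)<\infty,\qquad\lim_{L\to\infty}\limsup_n\nu_n^x(\delta\ge\kappa,\ |y|>L)=0.
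\end{equation}
\end{lemma}
\begin{proof}
For a small fixed $\kappa$ and all large $n$, \eqref{half} gives
\begin{equation}\label{iter}
\nu_n^x(K)\le\nu_n^x(\delta\ge\kappa)+\tfrac12\nu^x_{\lfloor n/2\rfloor}(K).
\end{equation}
Hence $\nu_n^x(K)$ is bounded. By \eqref{half} and \eqref{T} the measures are tight in $K$, so the convergence in Proposition~\ref{prop:harm} is weak convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
If $V$ is not finite, Proposition~\ref{prop:harm} gives the second alternative. Suppose that $V$ is finite. By Lemma~\ref{lem:V}(d), the integrand in \eqref{U} is at least $c_\kappa$ on $\{\delta\ge\kappa\}$ for large $n$. Thus $\nu_n^x(\delta\ge\kappa)\le C_\kappa V(x)$, and the second part of \eqref{T} follows from \eqref{UI}. So the walk is regular, and iterating \eqref{iter} gives \eqref{upper}.

In the regular case a multiple of $V$ can serve as $W$. Conversely, if $W$ exists then $\Lambda(N)\phi_1(\cdot/N)\le W$ for large $N$. Hence $V\le CV_1\le CW<\infty$.

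Finally, a finite $V$ belongs to $\HH(\infty)$ and has bounded averages $a(R)$. Summing \eqref{rec} over dyadic $R$ and using \eqref{Jb}, we get
\begin{equation}\label{sumJ}
\sum_{k\ge k_0}\frac{4^k}{\Lambda(2^k)}\E\big[V(\theta_02^kx_0+X);|X|>2^k\big]<\infty
\end{equation}
for some $k_0$. Together with Lemma~\ref{lem:V}(d), this implies \eqref{nec}.
\end{proof}

We now use \eqref{rec} in the other direction. For a bounded $g\in\HH(N)$ and $R_1\le R_2\le\eps N$ put
\[
A=\sup_{R\ge R_2}\frac{g(Rx_0)}{\Lambda(R)},\qquad A_*=\sup_{R\ge\eps N}\frac{g(Rx_0)}{\Lambda(R)}.
\]
Sum \eqref{rec} over the scales $2^kR<\eps N$. By \eqref{dini}, the error terms add up to at most $(C\eps^2+o(1))A$, where $o(1)\to0$ as $R_2\to\infty$. So for a fixed small $\eps$ and all large $R_2$,
\begin{equation}\label{max}
A\le CA_*+C\sup_{R\ge R_2}\ \sum_{k\ge0:\ 2^kR<\eps N}J(2^kR),
\end{equation}
with $C$ independent of $g$, $N$ and $R_2$.

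\begin{proof}[Proof of Theorem~\ref{thm:star}]
For $|X|>R\ge R_2$ we have $g(5Rx_0+X)\le A\Lambda(6|X|)$, and the left-hand side vanishes unless $5Rx_0+X\in K$. Treating $|X|\le10R$ separately, we get from \eqref{Jb}
\[
J(R)\le CA\Big(\rho(R)+\int_{5R}^{10R}\frac t{\Lambda(t)}\E[\Lambda(|X|);|X|>t,\ tx_0+X\in K]\,dt\Big).
\]
By \eqref{J} and \eqref{dini}, we can fix $R_2$ so that the last term in \eqref{max} is at most $A/2$. Then
\begin{equation}\label{max2}
g(x)\le C_xA_*,\qquad x\in K,
\end{equation}
for all large $N$ and all bounded $g\in\HH(N)$. For $g=G_N\phi_1\le\Lambda(N)$, which lies in $\HH(cN)$, we have $A_*\le C$. So $V_1$ is finite, and hence so is $V$.

To check \eqref{T}, let $L\ge0$ and let $\phi$ be the indicator of $(\kappa x_0+K)\setminus(Lx_0-\Gamma)$. This function is monotone. By \eqref{ext}, the set $K\cap(Lx_0-\Gamma)$ is bounded, and it is empty for $L=0$. Put $N=\sqrt n$ and $g=G_N\phi$. By \eqref{class}, \eqref{resolvent} and \eqref{max2}, for large $n$,
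\[
\nu_n^x(\phi)\le C_\kappa P^ng(x)\le C_\kappa g(x)\le C_{\kappa,x}A_* ,
\]
with constants independent of $L$. We always have $A_*\le C_\kappa$. If $R\le LN/2$, then
\[
g(Rx_0)\le\Lambda(N)\pr(|S(T)|\ge LN/2)\le4dL^{-2}\Lambda(N).
\]
For larger $R$ we use $g\le\Lambda(N)$. Thus $\limsup_nA_*\le C_\kappa(L^{-2}+L^{-p})$. Since $\{\delta>\kappa|x_0|\}\subset\kappa x_0+K$, this proves \eqref{T}.

The integral in \eqref{J} is at most $\E[\Lambda(|X|)\int_1^{|X|\vee1}t\,dt/\Lambda(t)]$. For $p<2$ this is at most $C\,\E|X|^2$ by Karamata's theorem. If $p\ge2$ and $\E\Phi_p(|X|)<\infty$, then \eqref{I} holds. So $\Lambda(R)\sim R^p$, and the expectation is finite.
\end{proof}

\section{Proofs of Theorems \ref{thm:poly} and \ref{thm:weyl}}\label{sec:weyl}

In this section $K$ and $h=u$ are as in Theorem~\ref{thm:poly}, and \eqref{I} holds, so that $\Lambda(R)\sim R^p$. We normalise the forms so that $\delta=\min_i\ell_i$ on $K$.

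\subsection{Barriers}

Put $\xi=\partial_{x_0}h/h=\sum_i\ell_i(x_0)/\ell_i$. Then $\xi\asymp\delta^{-1}$ and $|\nabla^k\xi|\le C\delta^{-1-k}$. Also $|\nabla\xi|\ge c\delta^{-2}$, because $-\partial_{x_0}\xi=\sum_i(\ell_i(x_0)/\ell_i)^2$. Since $\Delta h=\Delta(h\xi)=0$, every smooth function $\Theta$ satisfies
\begin{equation}\label{concave}
\Delta(h\Theta(\xi))=h\Theta''(\xi)|\nabla\xi|^2 .
\end{equation}
This is the classical way of making supersolutions from a ratio of two solutions.

With $e$ from \eqref{iso} and $\omega(s)=\min(s,1/s)^{1/2}$, define
\[
\varrho(t)=t^{-1/2}+\E[|X|^2\omega(|X|/t)]+\int_1^\infty e(s)\omega(s/t)\frac{ds}s,\qquad
\Theta(s)=\int_1^\infty\frac{st}{1+st}\varrho(t)\frac{dt}t.
\]
We have $\int_1^\infty\varrho(t)dt/t<\infty$ and $\varrho(t')\le\varrho(t)/\omega(t'/t)$. For $t\ge2$, a multiple of $\varrho(t)$ dominates each of $e(t)$, $t\,\E[|X|;|X|>t]$ and $t^{-1}\E[|X|^3;|X|\le t]$. The function $\Theta$ is increasing, $\Theta(0+)=0$, and for $s\le1$,
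\[
s^k|\Theta^{(k)}(s)|\le C\varrho(1/s)\quad(k=1,2,3),\qquad-s^2\Theta''(s)\ge c\varrho(1/s).
\]
Let $\widetilde Pf(y)=\E[f(y+X);|X|\le\delta(y)/2]$, and put
\[
\Omega=\{y\in K:\xi(y)<s_0\},\qquad U_\pm=h\cdot(\Theta(s_0)\pm\Theta(\xi)),\qquad H(y)=h(y)\xi(y)^{1/2}|y|.
\]

\begin{lemma}\label{lem:barrier}
There are $c_1,\kappa>0$ such that for all small $s_0$,
\[
\widetilde PU_+\le U_+-c_1\varrho(\delta)h\delta^{-2}\ \text{ and }\ \widetilde PU_-\ge U_-\ \text{ on }\Omega,\qquad\widetilde PH\le H\ \text{ on }\Omega\cap\{\delta(y)<\kappa|y|\}.
\]
\end{lemma}
\begin{proof}
Fix $y$ and write $\delta=\delta(y)$, $\varrho=\varrho(\delta)$. Suppose that $|\nabla^kf|\le M\delta^{-k}$ on $B(y,\delta/2)$ for $k\le3$. Taylor's formula gives
\[
\widetilde Pf(y)-f(y)=\tfrac12L_{Q_{\delta/2}}f(y)+O(M\varrho\delta^{-2})=\tfrac12\Delta f(y)+o(M\delta^{-2}),\qquad\delta\to\infty.
\]
For $f=h$, the first equality and \eqref{iso} give $\widetilde Ph-h=O(\varrho h\delta^{-2})$.

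For $f=h\cdot(\Theta(\xi)-\Theta(\xi(y)))$ we can take $M=C\varrho h(y)$, and $\Delta f(y)\le-c\varrho h(y)\delta^{-2}$ by \eqref{concave}. Since $\Theta(\xi(y))\to0$ as $\delta\to\infty$, it follows that
\[
\widetilde P(h\Theta(\xi))-h\Theta(\xi)\le-2c_1\varrho h\delta^{-2}
\]
for large $\delta$. Taking $\Theta(s_0)$ small gives the first two inequalities.

For $f=H$ we can take $M=CH(y)$. By \eqref{concave} and homogeneity,
\[
\Delta H\le H\cdot\big(-c\delta^{-2}+(2p+d-2)|y|^{-2}\big).
\]
This gives the third inequality when $\kappa$ is small.
\end{proof}

\begin{lemma}\label{lem:Vh}
If $V$ is finite, then $V(y)\ge ch(y)$ whenever $\delta(y)$ is large, and
\[
\E[h(x+S(n));\tau_x>n]\to V(x),\qquad x\in K.
\]
\end{lemma}
\begin{proof}
Let $y\in\Omega$ and $Y_n=y+S(n)$. Let $\sigma\ge0$ be the first time at which $Y_n\notin\Omega$ or $\delta(Y_n)\ge\kappa|Y_n|$. Let $\mathcal A_n$ be the event that $|X(k)|\le\delta(Y_{k-1})/2$ for all $k\le n\wedge\sigma$. The process $f(Y_{n\wedge\sigma})\mathbf 1_{\mathcal A_n}$ is a submartingale for $f=U_-$, and a supermartingale for $f=H$ and $f=V$.

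At time $\sigma$ we have $U_-\le CV$. Indeed, $U_-\le0$ on $K\setminus\Omega$, and on $\Omega\cap\{\delta(z)\ge\kappa|z|\}$ we can use Lemma~\ref{lem:V}(d) if $s_0$ is small. Also $H(z)\ge ch(z)|z|^{1/2}$. Splitting according to whether $|Y_n|\le L$, we obtain
\[
U_-(y)\le CV(y)+C\,\E[h(Y_n);\mathcal A_n,\ \sigma>n]\le CV(y)+CL^p\pr(\tau_y>n)+CL^{-1/2}H(y).
\]
Let $n\to\infty$ and then $L\to\infty$. Since $U_-\ge ch$ on $\{\xi\le s_0/2\}$, the first claim follows.

In particular $h\le CV(\cdot+Rx_0)$ on $K$ for some $R$. As $\tau_x\le\tau_{x+Rx_0}$, \eqref{UI} at the point $x+Rx_0$ shows that $\E[h(x+S(n));\tau_x>n,\ x+S(n)\notin\sqrt nD]$ is small when the compact set $D$ is large. The second claim now follows from vague convergence and $\gamma(h)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Here we take $e(t)=\E[|X|^2;|X|>t]$. On $\Omega$ we have $U_+\le2\Theta(s_0)h$. So for $y\in\Omega$ and $\delta=\delta(y)$,
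\begin{align*}
\E[U_+(y+X);y+X\in\Omega,\ |X|>\delta/2]&\le2\Theta(s_0)h(y)\,\E\Big[\prod_i\big(1+\ell_i(X)^+/\delta\big);|X|>\delta/2\Big]\\
&\le C\Theta(s_0)h(y)\big(\delta^{-2}e(\delta/2)+\delta^{-3}\big).
\end{align*}
In the last step we expanded the product and separated the terms with at most two factors. For small $s_0$ this bound is less than $c_1\varrho(\delta)h(y)\delta^{-2}$.

Choose $R$ with $Rx_0+K\subset\Omega$. By Lemma~\ref{lem:barrier}, $W=U_+(\cdot+Rx_0)$ is superharmonic on $K$, and $W\asymp h(\cdot+Rx_0)$. Since $\Lambda(N)\phi_1(\cdot/N)\le CW$, we get $V\le CV_1\le Ch(\cdot+Rx_0)$. The conclusions follow from Theorem~\ref{thm:convex} and Lemma~\ref{lem:Vh}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weyl}}

From any $x\in K$ the walk reaches $K_0$ before $\tau_x$ with positive probability. To see this, take $b_-<0<b_+$ in the support of $\zeta$. First move all coordinates by $b_+$ very many times. Then, for each $i<d$, move the first $i$ coordinates by $b_-$ and the others by $b_+$ many times. This path stays in $K$ and ends in $K_0$, and so do all nearby paths.

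By Theorem~\ref{thm:convex} and Lemma~\ref{lem:Vh}, (c) therefore holds if $V$ is finite. Otherwise $n^{p/2}\pr(\tau_x>n)\to\infty$ for all $x\in K$. It remains to prove that $V$ is finite if and only if (a) holds.

Type A with $d=2$ has $p=1$ and is covered by Theorem~\ref{thm:star}. In all other cases $r\ge2$, and
\begin{equation}\label{series}
\E\Phi_r(\zeta^+)<\infty\quad\Longleftrightarrow\quad\sum_{k\ge0}2^{k(2-r)}\E[\zeta^r;\zeta>2^k]<\infty.
\end{equation}

\emph{Necessity.} Let $V$ be finite, and fix $b$ with $\pr(|\zeta|\le b)>0$. Exactly $r$ of the forms $\ell_i$ involve $x_d$, and they do so with a positive coefficient. Consider the event that $X_d>R$ and $|X_i|\le b$ for $i<d$. For large $R$, on this event the point $z=\theta_0Rx_0+X$ satisfies $\delta(z)\ge cR$ and $h(z)\ge cR^{p-r}X_d^r$. By Lemma~\ref{lem:Vh} and \eqref{sumJ}, the series in \eqref{series} converges. In type A the symmetry $x\mapsto(-x_d,\dots,-x_1)$ gives the same conclusion for $-\zeta$.

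\emph{Sufficiency in type A.} This follows from Theorem~\ref{thm:poly}, since
\[
\prod_{i<j}(1+|X_j-X_i|)\le\prod_i(1+|X_i|)^{d-1}.
\]

\emph{Sufficiency in types C and D.} We use induction on $d$. Write $z=(z',z_d)$. Let $K'$ be the chamber of the same type in dimension $d-1$, with exit time $\tau'$ and exponent $p'=p-r$. If $z\in K$, then $z'\in K'$ and $|z|\le\sqrt d\,z_d$.

There is a function $W'\ge1$ on $K'$, superharmonic for the first $d-1$ coordinates, such that
\begin{equation}\label{ind}
\pr(\tau'_{z'}>m)\le CW'(z')m^{-p'/2},\qquad W'(z')\le C(1+|z'|)^{p'}.
\end{equation}
For $d\ge3$ take $W'=1+V'$, where $V'$ is given by the induction hypothesis, and use \eqref{upper} and monotonicity. For $d=2$ in type C we have $K'=(0,\infty)$, and we apply Theorems~\ref{thm:convex} and~\ref{thm:star} to the half-plane $K'\times\R$. For $d=2$ in type D we have $K'=\R$, $p'=0$ and $W'=1$.

Let $g=G_N\phi_1$. Then $g\le CN^p$ and $g\in\HH(N')$, where $N'=cN$. Let $A$ be as in \eqref{max}, and put
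\[
A'=\sup\Big\{\frac{g(z)}{W'(z')z_d^r}:z\in K,\ z_d\ge R_2\Big\}<\infty.
\]
We claim that
\begin{equation}\label{AA}
A'\le C(A+1),\qquad\text{with $C$ independent of $N$ and $R_2$.}
\end{equation}

If $z_d\ge N'$, use \eqref{stop} at time $m=\lfloor N'^2\rfloor$ together with \eqref{ind}. This gives
\[
g(z)\le CN^p\pr(\tau'_{z'}>m)\le CW'(z')z_d^r .
\]

If $R_2\le z_d<N'$, use \eqref{stop} at time $m=\lfloor z_d^2\rfloor$, and split according to whether $S_d(m)\le Lz_d$, where $L\ge1$. In the first case a surviving walk ends within distance $CLz_d$ of the origin, where $g\le CA(Lz_d)^p$. In the second case we use the definition of $A'$, the independence of the last coordinate from the others, and the superharmonicity of $W'$. Thus
\[
g(z)\le CA(Lz_d)^p\,\pr(\tau'_{z'}>m)+CA'W'(z')\,\E[S_d(m)^r;S_d(m)>Lz_d].
\]
The one-sided Fuk--Nagaev inequality \cite{Nag} gives
\[
\pr(S_d(m)>t)\le m\,\pr(\zeta>t/r)+C_r(m/t^2)^r,\qquad t>0.
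\]
Integrating it and using $r\ge2$, we get
\[
\E[S_d(m)^r;S_d(m)>Lz_d]\le Cz_d^r\big(\E[\zeta^r;\zeta>L/r]+L^{-r}\big).
\]
For a fixed large $L$, \eqref{ind} now yields $g(z)\le(C_LA+A'/2)W'(z')z_d^r$. This proves \eqref{AA}.

Finally we bound $J(R)$ for $R\ge R_2$ by means of \eqref{Jb}. On $\{X_d\le R\}$ we have $g(5Rx_0+X)\le CAR^p$. On $\{X_d>R\}$ we have $g(5Rx_0+X)\le CA'W'(5Rx_0'+X')X_d^r$. By independence and superharmonicity, the mean of the latter over $\{X_d>R\}$ is at most $CA'R^{p'}\E[\zeta^r;\zeta>R]$. Therefore
\[
J(R)\le C(A+1)\big(\rho(R)+R^{2-r}\E[\zeta^r;\zeta>R]\big).
\]
By \eqref{dini} and \eqref{series}, we can fix $R_2$ so that the last term in \eqref{max} is at most $(A+1)/2$. Since $A_*\le C$, the quantity $A$ is bounded uniformly in $N$. Hence $V_1$ is finite, and so is $V$ by Lemma~\ref{lem:V}(c). \qed

\end{document}
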